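\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dg}{\rightsquigarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Def}{Def}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric limits and smoothing indices]{Toric Limits and Smoothing Indices of Degenerate Hirzebruch Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which normal degenerations of Hirzebruch surfaces degenerate further to a toric surface, with no $\qq$-Gorenstein hypothesis. This happens exactly when the singularities are cyclic quotients and the surface is not one of an explicit infinite list of blow-ups of Manetti surfaces. The result extends and corrects a theorem of Z\'u\~niga. We also compute the smoothing index when the $K$-positive curve is toric. For each $k\geq3$, this gives the exact list of toric Wahl degenerations of $\ff_k$.
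\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Toric surfaces are the natural candidates for the most degenerate normal limits of a rational surface. For the plane, Hacking and Prokhorov \cite{HP10}, building on Manetti \cite{Man91}, showed that the degenerations with quotient singularities are the partial $\qq$-Gorenstein smoothings of the planes $\pp(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. These degenerations are called \emph{Manetti surfaces}. Urz\'ua and Z\'u\~niga \cite{UZ25} constructed toric limits of marked del Pezzo surfaces. Moraga and Z\'u\~niga \cite{MZ26} did so for all klt Fano degenerations of del Pezzo surfaces outside a bounded family.

Degenerations of the Hirzebruch surfaces $\ff_k$ need not be Fano. They were studied by Z\'u\~niga, whose main theorem \cite[Theorem 1]{Z26} asserts that every $\qq$-Gorenstein degeneration of $\ff_k$ with Wahl singularities degenerates to a toric surface. We replace this statement by a necessary and sufficient condition, valid for all normal degenerations. We then decide which toric surfaces occur for a given $k\geq3$.

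\subsection{Toric degenerations}

\begin{introthm}\label{t:toric}
Let $X$ be a normal degeneration of a Hirzebruch surface. Then $X$ degenerates to a normal toric surface if and only if both of the following hold:
\begin{enumerate}
\item $X$ has only cyclic quotient singularities;
\item $X$ is not the blow-up of a Manetti surface $\bar X$ at a smooth point fixed by $\Aut(\bar X)$.
\end{enumerate}
In that case the toric degeneration can be chosen $\qq$-Gorenstein.
\end{introthm}

A $(-1)$-curve in the smooth locus deforms, so condition (2) is automatic for $k\neq1$. For $k=1$ it is not.

\begin{introthm}\label{t:list}
Let $(a,b,c)$ be a Markov triple with $a,b<c$ and $a\nmid 3c-b$. Let $\bar X$ be obtained from $\pp(a^2,b^2,c^2)$ by smoothing the point of index $a$, and possibly also the point of index $b$. Then the point $x=y=0$ of the Milnor fiber $\{xy=z^a+1\}/\mu_a\subset\bar X$ is fixed by $\Aut(\bar X)$. Every smooth point of a Manetti surface fixed by all its automorphisms arises in this way.
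\end{introthm}

The condition $a\nmid3c-b$ holds whenever $a>5$. Hence \cite[Theorem 1]{Z26} fails for infinitely many degenerations of $\ff_1$. The triple $(5,1,13)$ gives the blow-up of
\[
\{xy=z^5+u^{34}\}\subset\pp(1,169,34,5)
\]
at $x=y=0$, whose only singularity is $\frac1{169}(1,25)$. Remark \ref{r:gap} locates the gap in \cite{Z26}. Our proofs do not use the structure results of that paper.

\subsection{Degenerations of $\ff_k$ with $k\geq3$}

By a \emph{Wahl degeneration} we mean a $\qq$-Gorenstein degeneration $X$ of a Hirzebruch surface with at most Wahl singularities. Its \emph{smoothing index} $m(X)$ is the largest $k$ such that $\ff_k$ degenerates to $X$. The possible general fibers are then the $\ff_k$ with $m(X)-k$ even and nonnegative \cite[Theorem 2.11]{Z26}.

If $m(X)\geq3$, then $X$ contains a curve $\Gamma$ with $K_X\cdot\Gamma>0$. Write $\hat\Gamma$ for its strict transform on the minimal resolution, and put $c(\Gamma)=-\hat\Gamma^2$. We call $\Gamma$ \emph{toric} if its preimage there is a chain of smooth rational curves. This holds on toric surfaces and on all the marked surfaces of \cite{Z26}. That paper gives the bound $m(X)\le c(\Gamma)+3$, lowers it by one or two for marked surfaces, and raises the problem of computing $m(X)$ \cite[Section 4.1]{Z26}.

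\begin{introthm}\label{t:index}
Let $X$ be a Wahl degeneration and $\Gamma\subset X$ a toric curve with $K_X\cdot\Gamma>0$. If $c(\Gamma)\le2$, then $m(X)\le2$. If $c(\Gamma)\geq3$, then $m(X)$ equals
\[
m(\Gamma):=\begin{cases}c(\Gamma)-1&\text{if $\Gamma$ contains exactly one singular point of $X$,}\\ c(\Gamma)&\text{otherwise.}\end{cases}
\]
\end{introthm}

\begin{introcor}\label{c:list}
For $k\geq3$, let $\mathcal T_k$ be the set of projective toric surfaces of Picard rank two, with at most Wahl singularities, having a boundary curve $\Gamma$ with $m(\Gamma)-k$ even and nonnegative. Every Wahl degeneration of $\ff_k$ degenerates to a member of $\mathcal T_k$, and every member of $\mathcal T_k$ is a degeneration of $\ff_k$.
\end{introcor}

We do not determine $m(X)$ when $\Gamma$ is not toric, and we do not separate $m(X)=0$ from $m(X)=2$ in general.

\subsection*{Organization of the paper}
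Section \ref{s:pre} recalls the deformation theory we need. Section \ref{s:tor} constructs toric limits from a ruling of the minimal resolution. Section \ref{s:bl} treats blow-ups of Manetti surfaces and proves Theorems \ref{t:toric} and \ref{t:list}. Section \ref{s:ind} proves Theorem \ref{t:index} and Corollary \ref{c:list}.

\section{Preliminaries}\label{s:pre}

We work over $\cc$. We write $X\dg X_0$ if there is a flat projective family over a disc with normal central fiber $X_0$ and all other fibers isomorphic to $X$. By constructibility and curve selection, this holds as soon as $X$ occurs arbitrarily close to the origin of a versal deformation of $X_0$, as in the proof of \cite[Theorem 2.11]{Z26}. By openness of versality, the relation $\dg$ is therefore transitive. The same is true of its $\qq$-Gorenstein version.

\subsection{Degenerations of Hirzebruch surfaces}

Suppose that $\ff_k\dg X$ and that $X$ has cyclic quotient singularities. Then $X$ is rational, $h^0(-K_X)\geq9$, and $\rho(X)+\sum\mu_P=2$, where the $\mu_P$ are the Milnor numbers of the smoothing; see \cite{Man91}. So either $\rho(X)=1$, or $\rho(X)=2$ and $X$ is a Wahl degeneration. There are no local-to-global obstructions to deforming $X$, by the proof of \cite[Proposition 3.1]{HP10}. In particular, the $\qq$-Gorenstein smoothings of a Wahl degeneration are Hirzebruch surfaces of one parity.

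\begin{theorem}[{\cite[Theorem 5.3]{HTU17}, \cite[Section 2]{Urz16}}]\label{t:mmp}
Let $\Gamma$ span a $K$-negative extremal ray of a singular Wahl degeneration. Then $\Gamma^2<0$, and one of the following holds:
\begin{enumerate}
\item $\Gamma$ is a $(-1)$-curve in the smooth locus;
\item $\Gamma$ contracts to a cyclic quotient singularity which is not Du Val, and $\hat\Gamma$ is a $(-1)$-curve which either meets one Wahl chain transversally at one point \textup{(k1A)} or joins the ends of two \textup{(k2A)}.
\end{enumerate}
\end{theorem}

\subsection{Deformations of toric surfaces}\label{ss:def}

Let $\TT$ be the two-dimensional torus and $M$ its character lattice. One letter denotes a ray, its primitive generator, its boundary curve and its one-parameter subgroup.

Let $X$ be a projective toric surface with Wahl singularities. For a fixed point $P$ of index $n\geq1$, let $w_P\in M$ take the value $n$ on both rays of its cone $\sigma_P$. By \cite{AHR20} and Luna's slice theorem, $X$ has a $\TT$-equivariant miniversal $\qq$-Gorenstein deformation which is versal everywhere. Its base $\Def(X)$ is an invariant neighborhood of $0$ in a representation of $\TT$, and contains the closure of each of its orbits. The coordinates are the following.
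\begin{itemize}
\item Each singular point $P$ gives a coordinate $t_P$ of weight $w_P$. Near $P$ the family is $\{xy=z^n+t_P\}/\mu_n$.
\item Each ray $v$ with $c(v)\geq2$ gives $c(v)-1$ coordinates on $H^1(T_X)$. Their weights are the $m\in M$ with $m(v)=1$ and $m\geq1$ on both adjacent rays.
\end{itemize}
For $k\geq1$, the locus $Z_k\subset\Def(X)$ of fibers isomorphic to $\ff_k$ is empty or has pure codimension $h^1(T_{\ff_k})=k-1$.

The logarithmic tangent sheaf of $X$ is trivial. So we may smooth any set of singular points, together with the boundary, while keeping the other fixed points. When the node $P=v\cap v'$ is smoothed, $v+v'$ deforms to a curve $\Gamma$ with
\begin{equation}\label{e:merge}
c(\Gamma)=\begin{cases}c(v)+c(v')-1&\text{if $P$ is singular,}\\ c(v)+c(v')-2&\text{if $P$ is smooth.}\end{cases}
\end{equation}
Indeed, $K\cdot\Gamma=K\cdot(v+v')$, and the discrepancies of the two ends of a Wahl chain add up to $-1$.

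\subsection{Slides}\label{ss:slide}

We use a toric form of the slides of \cite{UZ25}; see also \cite{I12}. Let $B,v$ be adjacent rays of a toric surface, and let $w\in M$ be primitive with $w(B)=0$ and $w(v)=n>0$. On the smooth cover of their chart write $B=\{x=0\}$ and $v=\{z=0\}$, so that $\chi^w=z^n$. In the product with $\A^1_t$, blow up the ideal $(x,(z^n+t)^r)$ and pass to the quotient. Unless stated otherwise, $r=1$.

For $t\neq0$ the fiber is the blow-up of a subscheme of $B$ of length $r$, supported at an interior point. For $t=0$ it is toric, with the new ray $v+rnB$. The family is $\TT$-equivariant, with $t$ of weight $w$. It is equisingular along the strict transform of $B$, and the remaining new chart is
\[
\{xy=(z^n+t)^r\}/\mu_n .
\]
We call it the \emph{slide towards $v$}. A negative definite chain containing the strict transform of $B$ and not containing $v$ can be contracted in the whole family.

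\section{Rulings and toric degenerations}\label{s:tor}

The use of rulings, and the two types of fibers below, go back to \cite{Man91,HP10}.

\begin{lemma}\label{l:rule}
Let $X$ be a singular rational surface with cyclic quotient singularities and $h^0(-K_X)\geq9$. Its minimal resolution $Y$ has a ruling, with fiber $F$ and section $\Delta$, such that
\[
-K_Y\sim2\Delta+3F+V
\]
with $V$ effective and vertical. Every horizontal curve other than $\Delta$ has positive self-intersection. In particular, the ruling is unique.
\end{lemma}

\begin{proof}
We have $h^0(-K_Y)=h^0(-K_X)$. Choose a morphism $Y\to\ff_d$ with $d\geq1$, and let $\Delta$ be the strict transform of the negative section. Restricting twice to a fiber gives $h^0(-K_Y-2F)\geq3$. Since $(-K_Y-2F)\cdot\Delta=\Delta^2<0$, these sections vanish on $\Delta$. Their restrictions to $F$ thus span at most two dimensions, and $-K_Y-3F-\Delta$ is effective. It has degree $-1$ on $\Delta$, so it contains $\Delta$. Finally, a horizontal curve $C\neq\Delta$ has $-K_Y\cdot C\geq3$, hence $C^2\geq1$.
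\end{proof}

\subsection{Picard rank one}\label{ss:one}

Let $\bar X$ be as in Lemma \ref{l:rule}, with $\rho(\bar X)=1$. Then $\Delta$ is contracted to a point $P_0$, and every fiber has exactly one non-contracted component. So a singular fiber has a unique $(-1)$-curve, and it arises from blow-ups each centered on the previous exceptional curve.

The second center is a node. As long as the centers are nodes, the fiber is a chain whose only components of multiplicity one are its ends. Let $B$ be the $(-1)$-curve at the last such stage, and $n\geq2$ its multiplicity. If there is no further blow-up, the fiber has \emph{type I}. Otherwise $B$ and its two neighbors are contracted in $\bar X$. The exceptional locus of $Y\to\bar X$ consists of chains, so all the remaining $r\geq1$ centers lie on $B$. Such a fiber has \emph{type II}.

In both types the component meeting $\Delta$ is contracted. Hence there are at most two singular fibers. Choose two fibers $f_1,f_2$ which include them, with data $B_i,n_i,r_i$, and put $B_i=f_i$ if $f_i$ is smooth.

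Contract each singular fiber onto the end which does not meet $\Delta$. By Lemma \ref{l:rule} and adjunction, the image of $\Delta$ has square $-h\le-1$. Choose a section $S$ of this $\ff_h$ disjoint from it. Then $\Delta+f_1+f_2+S$ is a toric boundary, and all blow-ups are toric except the last $r_i$ on each fiber of type II. Put $v_i=S+r_in_iB_i$ for type II, and $v_i=B_i$ otherwise.

\begin{proposition}\label{p:one}
Let $j\le2$ be the number of fibers of type II. There is an equivariant $\qq$-Gorenstein family $\bar{\mathcal X}\to\A^j$ with fiber $\bar X$ over $(1,\dots,1)$, whose central fiber $\bar X_0$ is toric with rays $S,v_1,v_2$. It is equisingular except at the cones $\langle S,v_i\rangle$ of type II. The weight $w_i$ of the corresponding coordinate $t_i$ equals $n_i$ on $S$ and on $v_i$. Moreover, $c(S)=-h$ on $\bar X_0$.
\end{proposition}

\begin{proof}
In the toric surface with rays $S,B_1,\Delta,B_2$, slide the centers on the $B_i$ of type II towards $S$. Then contract these $B_i$ and $\Delta$. For the last claim, take $S=(0,-1)$, with neighbor $(1,0)$ in $f_i$. Then $B_i=(n,q)$ with $0<q<n$. The new ray $(rn^2,rnq-1)$ lies between $(1,0)$ and $B_i$, so the neighbors of $S$ in the minimal resolution do not change.
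\end{proof}

\subsection{Picard rank two}

\begin{proposition}\label{p:two}
Let $X$ be a Wahl degeneration. Let $\Gamma\subset X$ be of type k1A or k2A, or a toric curve with $K_X\cdot\Gamma>0$. Then $X$ has a $\qq$-Gorenstein degeneration to a toric surface with Wahl singularities. If $\Gamma$ is toric, the degeneration can be chosen locally trivial along $\Gamma$.
\end{proposition}

\begin{proof}
Contract $\Gamma$ to $Q\in\bar X$ and apply Subsection \ref{ss:one}. No singularity of $\bar X$ is Du Val. Thus every $r_i$ equals $1$, and $Q$ is either $P_0$ or the point $S\cap f_i$ of a fiber of type I. So $\bar{\mathcal X}$ is equisingular at $Q$. Let $v',v''$ be the rays of $\sigma_Q$, and $v$ the third ray of $\bar X_0$. Along the section through $Q$, the family is formally the quotient of a smooth family, with semi-invariant coordinates $u',u''$ defining the two boundary branches.

If $\Gamma$ is toric, then $X\to\bar X$ is toric with respect to some pair of branches at $Q$. If $\Gamma$ is of type k1A, then $X$ is obtained by extracting a divisor $E$ which is toric for some pair of branches, blowing up an interior point of $E$, and contracting $E$. These branches need not be the boundary branches. They meet the two ends of the minimal resolution of $Q$ transversally, so they can be written as
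\[
u'=\sum\phi_l\,(u'')^l,\qquad u''=\sum\psi_l\,(u')^l .
\]
Only finitely many terms affect $X$, and we discard the others.

We claim that $f_1,f_2,S$ can be chosen so that every nonzero coefficient has positive weight on $v$. The weight $m$ of $\phi_l$ has $m(v')=1$ and $m(v'')=-l$. If $m(v)\le0$, then $m$ is a Demazure root of $\bar X_0$ moving $v'$. Such roots exist only if $c(v')\le0$, and they correspond to the first $1-c(v')$ terms of the series. There are two possibilities.
\begin{itemize}
\item The curve $v'$ is a smooth fiber. There is one such term, and it vanishes if we choose the fiber through the point where the branch meets $\Delta$.
\item We have $v'=S$. There are $h+1$ such terms. The possible sections $S$ are the graphs of polynomials of degree at most $h$, so one of them makes all these terms vanish.
\end{itemize}
The same applies to the $\psi_l$, and the two choices concern different curves. This proves the claim.

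Each $w_i$ is also positive on $v$, because both cones other than $\sigma_Q$ contain $v$. Take a general one-parameter subgroup $\lambda$ with direction close to $v$, and transport $\bar X$ and the two branches by $\lambda(\tau)$. As $\tau\to0$, the surface tends to $\bar X_0$ and the branches tend to its boundary branches. Extract $\Gamma$, respectively $E$, using these moving branches. The central fiber is toric, which settles the toric case. In the k1A case the point on $E$ tends to one of its two fixed points, since $\lambda$ is general. Perform the slide towards that point and contract $E$.
\end{proof}

\section{Blow-ups of degenerations of $\pp^2$}\label{s:bl}

The toric Manetti surfaces are the planes $\pp(a^2,b^2,c^2)$ \cite[Theorem 4.1]{HP10}. The entries of a Markov triple are pairwise coprime and prime to $3$. For a ray $v$, let $m_v$ be a primitive character vanishing on $v$.

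\begin{lemma}\label{l:H}
Let $J$ be a set of at most two singular points of $\pp(a^2,b^2,c^2)$. For each of the three rays $v$, the character $m_v$ is nontrivial on $H=\bigcap_{P\in J}\ker\chi^{w_P}$. In particular, the only points fixed by $H$ are the three fixed points of $\TT$.
\end{lemma}

\begin{proof}
Let $P,P'$ have indices $a,b$. The values of $w_P$ on the three rays are $a,a,a-3bc$, and similarly for $w_{P'}$. Hence $\det(w_P,w_{P'})=\pm3c$, whereas $\det(w_P,m_v)=\pm w_P(v)$ is prime to $3$. So $m_v\notin\mathbb Zw_P+\mathbb Zw_{P'}$.
\end{proof}

Let $\bar X$ be a singular Manetti surface, with the notation of Subsection \ref{ss:one}. Call a smooth point $p$ \emph{tame} if it specializes to a smooth point in some $\qq$-Gorenstein toric degeneration of $\bar X$. In that case $\Bl_p\bar X$ has a $\qq$-Gorenstein toric degeneration with Wahl singularities. Indeed, blow up the section, move the limit point to the boundary if necessary, and slide it unless it is a fixed point.

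The points which are not tame resemble the deep points of rank two cluster varieties, which are also detected by stabilizers \cite{BM24,CGSS24}.

\begin{proposition}\label{p:tame}
A smooth point $p\in\bar X$ which is not tame is the point $x=y=0$ in the chart $\{xy=z^{n_i}+1\}/\mu_{n_i}$ of a fiber $f_i$ of type II. It is fixed by $\Aut(\bar X)$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\bar{\mathcal X}$ be the closure of the $\TT$-orbit of $p$. Its central fiber contains no smooth point of $\bar X_0$, so it is finite. All weights $w_i$ are positive on $S$, so $\Omega$ is finite over $\A^j$. Thus $\Omega$ has a unique fixed point $P$, which is singular on $\bar X_0$. Moreover, a semi-invariant function at $P$ vanishes on $\Omega$ unless its weight lies in the cone $C$ spanned by the $w_i$.

Suppose that $P$ is not smoothed. The weights of the two coordinates at $P$ lie outside $C$. For $j\le1$ this follows from Lemma \ref{l:H}. For $j=2$ we have $P=P_0$, and these weights are negative on $S$. So both coordinates vanish on $\Omega$, and $p$ is singular, a contradiction.

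We may therefore assume that $\sigma_P=\langle S,v_1\rangle$, with chart $xy=z^{n_1}+t_1$. The weights of $x$ and $y$ add up to $w_1$ and are not proportional to it. They lie on opposite sides of the line $\mathbb Rw_1$. If $j=1$, both functions vanish on $\Omega$. If $j=2$, the one whose weight lies on the side of $-w_2$ vanishes.

To treat the other one, let $\bar X'$ be the fiber over $(0,1)$. It comes from the toric surface with rays $S,v_1,B_2$, by blowing up a point of $B_2$ and contracting $B_2$. Slide this point towards $v_1$ instead of $S$. We obtain a second toric Manetti surface containing the cone $\sigma_P$. Its versal family contains a plane with coordinates $t_1,t_2'$, of weights $w_1,-w_2$.

The lines $t_2=1$ and $t_2'=1$ both smooth $P\in\bar X'$ and keep $P_0$, equivariantly for the subgroup $-B_2$. Since $H^1(T_{\bar X'})=0$, the two families are equivariantly isomorphic. The two choices of $x,y$ may be taken to agree modulo $t_1$. Now $-B_2$ lies in the interior of $\sigma_P$, so all local weights are positive, and those of $x,y$ are smaller than that of $t_1$. Hence the two choices agree exactly. The argument above, applied to the second plane, shows that the other function vanishes at $p$ as well.

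The set of points which are not tame is invariant under $\Aut(\bar X)$. It has at most one point on each fiber of type II. Automorphisms preserve the ruling, and cannot exchange two such fibers because $n_1,n_2\geq2$ are coprime. So $p$ is fixed.
\end{proof}

In the next two proofs, $\zeta$ and $\eta$ are base and fiber coordinates on $\ff_h$, with $f_1=\{\zeta=0\}$ and $S=\{\eta=0\}$. The translations $\eta\mapsto\eta+g(\zeta)$ with $\deg g\le h$ lift to $Y$, since $1/\eta$ vanishes along the curve $B_i$ of each singular fiber.

\begin{proposition}\label{p:bad}
If a smooth point $p\in\bar X$ is fixed by $\Aut(\bar X)$, then $X=\Bl_p\bar X$ has no normal toric degeneration.
\end{proposition}

\begin{proof}
Translations move every smooth point outside the singular fibers. So $p$ lies on the $(-1)$-curve of a singular fiber. Its strict transform $\Gamma\subset X$ has $c(\Gamma)=2$ and contains a Wahl point, so $K_X\cdot\Gamma>0$. Hence $X\to\bar X$ is the only $K$-negative contraction of $X$.

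Suppose that $\mathcal X$ is a toric degeneration of $X$, with parameter $\tau$. After a base change we may assume that it is $\qq$-Gorenstein with Wahl singularities. To see this, choose at each singular point of the central fiber a component of its deformation space which contains the $\qq$-Gorenstein smoothings of the nearby Wahl points of $X$. Then pass to the simultaneous M-resolution \cite[Theorem 3.9]{KSB88}, \cite{BC94}. This does not change the general fiber, and the new central fiber is toric.

Run the $K$-MMP over the disc. The pair formed by the total space and its central fiber stays plt, so the central fibers are normal. They stay toric, because a flipped curve has negative discrepancy over a toric point and is therefore toric. After some flips we reach a divisorial contraction $\mathcal X'\to\mathcal Y$ which restricts to $X\to\bar X$ on the other fibers. Its center is a section $C$, and $\mathcal Y_0=\pp(a^2,b^2,c^2)$.

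The family $\mathcal Y$ is pulled back from $\Def(\mathcal Y_0)$. Let $J$ be the set of points which it smooths. Then $|J|\le2$, since $\bar X$ is singular. The group $H$ of Lemma \ref{l:H} acts on each fiber of $\mathcal Y$, and fixes $C$ by the hypothesis on $p$. So $C$ passes through a $\TT$-fixed point $P$.

If $P$ is smooth, say $a=1$, the boundary curves through $P$ have anticanonical degrees $3b/c$ and $3c/b$. Both exceed $1$. Thus $\mathcal X'_0=\Bl_P\mathcal Y_0$ is del Pezzo, contrary to $K_X\cdot\Gamma>0$.

So $P$ has index $n\geq2$, and near $P$ the family is $\{xy=z^n+t(\tau)\}/\mu_n$. By Lemma \ref{l:H}, the group $H$ acts nontrivially on $x^n$ and on $y^n$. Therefore $C=\{x=y=0\}$. Also $t\not\equiv0$, since $p$ is smooth. The blow-up of $(x,y)$ on the index one cover has the chart
\[
uy^2=z^n+t(\tau),
\]
and a symmetric one. It is normal, and its exceptional locus is a $\pp^1$-bundle over the center. Its quotient by $\mu_n$ is thus $\mathcal X'$, as both equal $\operatorname{Proj}\bigoplus_l I_C^{(l)}$. The plt property lifts to covers which are \'etale in codimension one. So the central fiber $uy^2=z^n$ should be normal, and it is not.
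\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toric}]
Cyclic quotient singularities deform only to cyclic quotient singularities \cite[Section 7]{KSB88}, so (1) is necessary. Condition (2) is necessary by Proposition \ref{p:bad}.

Assume (1) and (2). If $X$ is smooth, it is toric. If $\rho(X)=1$, apply Proposition \ref{p:one}. Otherwise $X$ is a singular Wahl degeneration, and it has a $K$-negative extremal ray because $-K_X$ is effective. By Theorem \ref{t:mmp}, either Proposition \ref{p:two} applies, or $X=\Bl_p\bar X$ for a singular Manetti surface $\bar X$. In the latter case $p$ is tame, by (2) and Proposition \ref{p:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:list}]
By Propositions \ref{p:tame} and \ref{p:bad}, a fixed smooth point is the point $p=\{x=y=0\}$ of a fiber of type II, say $f_1$. Write $S=(0,-1)$ and $B_1=(a,q)$, with $0<q<a$. Along $B_1$ the functions $\zeta$ and $1/\eta$ have orders $a$ and $q$, and $\chi^{w_1}=\zeta^q\eta^a$. The point $p$ is the tangent direction of the curve $\chi^{w_1}=-1$ at the point blown up on $B_1$.

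An automorphism of $\bar X$ preserves $f_1$ and descends to $\ff_h$. So it has the form
\[
\zeta\mapsto\frac{\alpha\zeta}{1+\nu\zeta},\qquad\eta\mapsto\frac{\beta\eta+g(\zeta)}{(1+\nu\zeta)^h},\qquad\alpha^q\beta^a=1 .
\]
It changes $\chi^{w_1}$ by terms of order at least $q$ along $B_1$, and the order is exactly $q$ for $\eta\mapsto\eta+1$. Hence $p$ is fixed if and only if $q\neq1$.

Write $\bar X_0=\pp(a^2,b^2,c^2)$, where $P_0$ has index $c$. Then $a,b<c$, because $a^2$ and $b^2$ are determinants of proper subchains of the chain of $P_0$. Every partial smoothing keeping the point of largest index is covered, since the ruling deforms with it. The rays are $v_1=(a^2,aq-1)$ and $v_2=(-b^2,bq'-1)$ for some integer $q'$. The equation $c^2=\det(v_1,v_2)$ and the Markov equation give $3c=bq+aq'$. So $q=1$ if and only if $a\mid3c-b$. Since $a\mid b^2+c^2$, this forces $a\mid10$.
\end{proof}

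\begin{remark}\label{r:gap}
On these exceptional surfaces, the $K$-positive curve $\Gamma$ lies in every anticanonical divisor. Its strict transform meets an interior curve of a Wahl chain, so $(X,\Gamma)$ is not log canonical. Thus $X$ has no $1$-complement, contrary to \cite[Theorem 3.5]{Z26}. These surfaces are of type $(\dagger)$ in the terminology of \cite{Z26}, where the toric limit is constructed only for blow-ups of toric Manetti surfaces.
\end{remark}

\section{The smoothing index}\label{s:ind}

In this section $X$ is a Wahl degeneration and $\Gamma$ is a toric curve with $K_X\cdot\Gamma>0$. Put $c=c(\Gamma)$, and let $s\le2$ be the number of singular points on $\Gamma$. The germ of $X$ along $\Gamma$ has a smooth $\qq$-Gorenstein deformation space of dimension $e=c-1+s$. For $s\geq1$ we have $m(\Gamma)=e-1$.

\subsection{The upper bound}

\begin{lemma}\label{l:scale}
The smoothing index of $X$ equals that of its toric limit from Proposition \ref{p:two}, and it is unchanged by smoothing the points outside $\Gamma$ while keeping the germ along $\Gamma$. If $s=0$, then $m(X)=c$. If $s\geq1$, then $m(X)\le e$.
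\end{lemma}

\begin{proof}
Let $X_0$ be the toric limit, and $\sigma$ the union of the two cones containing $\Gamma$. The other boundary curves are $K$-negative. So the coordinates on $\Def(X_0)$ are the $e$ coordinates of the germ along $\Gamma$, and the $t_P$ with $P\notin\Gamma$. The weights of the first $e$ are positive on $\sigma\setminus\{0\}$. For the $w_P$ with $P\in\Gamma$, this follows from $K\cdot\Gamma>0$. Let $L$ be the subspace where these $e$ coordinates vanish. It contains a point corresponding to $X$.

Take an arc in $Z_k$ tending to $0$. The weights $w_P$ of the two fixed points outside $\Gamma$ are linearly independent. After a base change there is a one-parameter subgroup $\lambda$ on which both are negative, with $w_P(\lambda)=-\operatorname{ord}_\tau t_P$ whenever $P$ is singular. Then $\lambda$ lies in neither of their cones, so it lies in $\sigma$. Translating the arc by $\lambda(\tau)$ gives an arc in $Z_k$ whose limit lies in the dense orbit of $L$.

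Hence $L\subset\overline{Z_k}$, and $m$ is constant on $L$. If $s=0$, the general point of $L$ is $\ff_c$. If $s\geq1$, then $L$ is disjoint from $Z_k$, so $k-1<\operatorname{codim}L=e$.
\end{proof}

\subsection{Reduction to two smooth fixed points}

The following statement is proved in Subsection \ref{ss:two}.

\begin{proposition}\label{p:seed}
Let $k\geq2$. Let $X^-$ be a projective toric surface with consecutive rays $f,D,D',S$. Assume that $\langle S,f\rangle$ and $\langle D,D'\rangle$ are smooth, that the other two cones are Wahl singularities, and that $c(f)=0$, $c(D)=k+1$, $(D')^2<0$. Replace $D'$ by $B=D'-D$, blow up an interior point of $B$, and contract $B$. The resulting surface is a degeneration of $\ff_k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:index}]
By Lemma \ref{l:scale} we may assume that $s\geq1$, that $c\geq2$, and that all singular points lie on $\Gamma$. For $c\geq3$ we prove $\ff_{e-1}\dg X$ by induction on the sum of the indices of the points on $\Gamma$. Parity and the bound $m(X)\le e$ then give $m(X)=e-1$.

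Apply Subsection \ref{ss:one} to the contraction of $\Gamma$, which has the same minimal resolution as $X$. Its singular fibers have type II with $r=1$. By Theorem \ref{t:mmp}, the ruling does not descend to $X$. So $\Delta$ is contracted to a point $P_0\in X$, and we may assume $\hat\Gamma\subset f_1$. Let $X_0$ be the toric limit.

\smallskip\emph{Case 1: $f_2$ is singular.} On $X_0$ the curve $v_2$ has $c(v_2)=1$, and joins $P_0$ to a point of index $n_2$. This index is smaller than that of $P_0$, because $n_2^2$ is the determinant of a proper subchain. Smooth $P_0$. By \eqref{e:merge}, $v_2+\Gamma$ deforms to a toric curve with the same $c$ and $s$. Induction gives $\ff_{e-1}\dg X_0$, and Lemma \ref{l:scale} concludes.

\smallskip\emph{Case 2: $f_2$ is smooth and $s=1$.} Smooth all singular points of $X_0$. Then $f_2+\Gamma$ deforms to a smooth rational curve of square $-(c-1)$. So $\ff_{c-1}\dg X_0$, and Lemma \ref{l:scale} concludes.

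\smallskip\emph{Case 3: $f=f_2$ is smooth and $s=2$.} Put $B=B_1$, and let $E\subset X$ be the image of the $(-1)$-curve of $f_1$. By Lemma \ref{l:rule} and Theorem \ref{t:mmp}, $E$ spans the $K$-negative extremal ray, so $E^2<0$. If $B=\hat\Gamma$, then $c=2$, and $E$ is a $(-1)$-curve in the smooth locus meeting $\Gamma$.

Otherwise $B$ lies in the chain of a point $P\in\Gamma$, of index $n_P$. It cuts this chain into two parts, of determinants $n$ (towards $\hat\Gamma$) and $n'$. The two branches of the chain of $f_1$ at $B$ both have determinant $n_1$. One strictly contains the first part, and the other is contained in the second. So $n<n'$. Since $E^2=-1+nn'/n_P^2<0$, we get $n<n_P$.

Slide the point on $B$ towards $\Gamma$. The limit $X^-$ is toric, and $\Gamma$ breaks into $\Gamma^*+E^*$, meeting at a point $P^*$ of index $n$. Here $E^*$ supports the limit of $E$, so $c(E^*)=1$.

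Suppose that $n\geq2$. Then $c(\Gamma^*)=c$ by \eqref{e:merge}, and induction gives $\ff_c\dg X^-$. We have $w_{P^*}(B)=0$, and all other weights of $\Def(X^-)$ are positive on $B$. For $w_P$ this holds because $B\in\sigma_P$. The remaining weights, normalized to equal $1$ on the ray $\Gamma^*$, exceed $1$ on the ray $E^*=\Gamma^*+nB$. So the subgroup $B$ carries any point of $Z_c$ to a nonzero point of the $t_{P^*}$-axis. That axis is the slide, and therefore $\ff_c\dg X$.

Suppose that $n=1$, so that $c(\Gamma^*)=c+1$. If $P=P_0$, smoothing $P_0$ turns $f+E^*$ into a smooth rational curve of square $0$ in the smooth locus of a singular surface. This contradicts Theorem \ref{t:mmp}. So $P\neq P_0$, and Proposition \ref{p:seed} applies with $D=\Gamma^*$, $D'=E^*$ and $k=c$. This completes the induction.

\smallskip
It remains to exclude $m(X)=3$ when $c=s=2$. In that case the smoothings are odd. Let $\sigma$ be the class of the $(-1)$-curve of $\ff_1$. On any Wahl degeneration, the effective $K$-positive classes form a convex set of classes of negative square. They lie in one of the two components of the negative cone, and this component is preserved by specialization. For $X$ it contains the class of the $(-3)$-curve, and hence $\sigma$. So every curve $\Gamma$ met in the reduction above has $\Gamma\cdot\sigma<0$. But the reduction ends in Case 3, either with a smooth $(-1)$-curve meeting $\Gamma$ or with a degeneration of $\ff_2$. Both are impossible.
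\end{proof}

\begin{proof}[Proof of Corollary \ref{c:list}]
For a Wahl degeneration, the toric limit in the proof of Theorem \ref{t:toric} has Picard rank two and Wahl singularities. Apply transitivity and Theorem \ref{t:index}.
\end{proof}

\subsection{An explicit antiflip}

Let $G,S$ be a lattice basis. Fix coprime integers $1\le a\le n$ and $l\geq2$, and put
\[
b=a+ln,\qquad R=bG-nS,\qquad D=G+nR,\qquad D'=S+bR .
\]
Let $U$ be the toric surface with rays $D,G,S$. For $\xi(\eta)=\sum_{j<l}\xi_j\eta^{a+jn}$, let $\mathcal U(t,\xi)$ be obtained by gluing $\{xy=z^n+t\}/\frac1n(1,-1,-a)$ to the plane with coordinates
\[
x^{-n},\qquad\varrho=\bigl(z-\xi(1/x)\bigr)x^b .
\]
At $t=\xi=0$ this is $U$, with $G=\{y=z=0\}$ and $D=\{x=z=0\}$. The weight of $\xi_j$ has values $1,l-j$ on $G,S$, and the $\xi_j$ give the standard \v Cech classes in $H^1(T_U)$. For $n\geq2$ this is therefore the miniversal deformation of the germ along $G$.

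Blow up a point of $R$ in the toric surface with rays $R,G,S$. Then $\mathcal U(t,0)$ is the slide towards $G$, with $R$ removed. We may instead contract $G$, slide towards $S$, and extract $G$ again. After removing $R$, the central fiber has rays $D,D',S$. The two families agree outside the curves $G$ and $D'$ of their central fibers. This is the k1A flip of \cite{HTU17}. The next lemma finds the position of the antiflipped curve when $\xi\neq0$.

Given $t$ and $\phi(y)=\sum_{j<l}\phi_jy^{a+jn}$, define $\xi$ by
\begin{equation}\label{e:cum}
\xi(\eta)\equiv\phi\bigl(\eta\,(t+\xi(\eta)^n)\bigr)\pmod{\eta^b}.
\end{equation}
For $t\neq0$ this triangular relation also determines $\phi$ from $\xi$.

\begin{lemma}\label{l:anti}
Let $t$ and the $\phi_j$ be holomorphic functions of $\tau$, with $t(0)=0$ and $t\not\equiv0$. Let $\mathcal X^+$ be a deformation of a surface containing $U$, whose germ along $G$ is $\mathcal U(t,\xi)$. Then there is a family with the same fibers for $\tau\neq0$ and the following central fiber: contract $G$, and extract $D'$ with the branch $D$ replaced by $\{z=\phi(y)|_{\tau=0}\}$.
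\end{lemma}

\begin{proof}
Put $z'=z-\phi(y)$ and $x'=x-(z^n-z'^n)/y$. Then $x'y=z'^n+t$, so this is an automorphism of the first chart. In the second chart, with $\eta=1/x$, we have $z=\xi(\eta)+\varrho\eta^b$ and $y=\eta(z^n+t)$. Thus $x'/x$ is a unit at its origin, and \eqref{e:cum} says that $\eta^b$ divides $z'$. So $x'^{-n}$ and $z'x'^b$ are regular there. At $\tau=0$ they are unit multiples of $x^{-n}$ and $\varrho$. We obtain an isomorphism $\mathcal U(t,\xi)\cong\mathcal U(t,0)$ near $G$, taking the stated branch to $D$. Now glue in the other side of the flip.
\end{proof}

\subsection{Two smooth fixed points}\label{ss:two}

Put $N=k+4$. Define $a_i$ and $n_i$ by the recursion $u_{i+1}=(k+2)u_i-u_{i-1}$, with $a_0=a_1=n_0=1$ and $n_1=k+3$. Induction gives
\begin{gather*}
a_{i+1}-a_{i-1}=kn_{i-1},\qquad n_{i+1}-n_{i-1}=Na_{i+1},\qquad a_in_i-a_{i+1}n_{i-1}=2,\\
n_i^2-n_{i-1}n_{i+1}=N,\qquad a_{i+1}^2-a_i^2=k(a_in_i-1).
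\end{gather*}
Put $f=(-1,0)$, $S=(0,-1)$, $G=(1,N)$, $R_i=(a_i,n_i)$, and
\[
D_i=f+n_iR_i=G+n_{i-1}R_{i+1},\qquad D_i'=S+a_{i+1}R_{i+1}.
\]
For $i\geq1$, let $X_i^-$ have rays $f,D_i,D_i',S$, and let $X_i^+$ have rays $f,D_i,G,S$. The surface $X_i^+$ contains $U$, with $(n,a,l)=(n_{i-1},a_{i-1},k)$ and $R=R_{i+1}$.

\begin{lemma}\label{l:line}
The surface $X^-$ of Proposition \ref{p:seed} is one of the $X_i^-$.
\end{lemma}

\begin{proof}
By \eqref{e:merge}, $\Sigma=f+D$ deforms to a smooth rational $(-k)$-curve. The classes $\bar S=S+\Sigma/k$ and $\bar D'=D'+\Sigma/k$ are orthogonal to $\Sigma$, hence proportional. If $b$ is the index of $D'\cap S$, then $K^2=8$ gives
\[
(\bar S+\bar D')^2=\frac{(k+2)^2}k,\qquad\bar S\cdot\bar D'=\frac1{b^2}+\frac1k .
\]
Write $\bar D'=\frac{a}{(k+2)b}(\bar S+\bar D')$ with $a\in\qq$. Then $a^2+b^2+k=(k+2)ab$, so $a$ is a positive integer. Since $(D')^2=(a^2-b^2)/kb^2$ is negative, $a<b$.

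If $a>1$, then $((k+2)a-b,a)$ is a smaller positive solution. If $a=1$, then $b=k+1$. So $(a,b)=(a_i,a_{i+1})$ for some $i\geq1$. It follows that $b^2(D')^2=1-a_in_i$ and $b^2S^2=a_{i+1}n_{i+1}-1$. These numbers and $b$ determine the fan, and they are those of $X_i^-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:seed}]
Let $X_i$ be the surface of the statement attached to $X_i^-$. We prove $\ff_k\dg X_i$ by induction on $i$.

\smallskip\emph{Step 1: the case $i=1$.} Put $d=k+2$ and consider
\[
\{xy=z^{d+1}+tu\}\subset\pp(d,1,1,d+1).
\]
For $t=0$ this is $X_1^-$ with $D_1'$ contracted, and for $t\neq0$ it is $\pp(d,1,1)$. The chart $x=1$ is $\cc^2_{z,u}/\mu_d$ for every $t$. On its minimal resolution, $D_1'$ arises from $k$ blow-ups along $z=0$.

In this chart the line $z=\beta y$ is
\[
z=\sum_{j\geq0}C_j\beta^j(\beta tu)^{1+jd},\qquad C_j>0 .
\]
Take $\beta=\tau^{-1-(k-1)d}$ and $\beta t=\tau^{k-1}$, so that the $j$-th coefficient is $C_j\tau^{k-1-j}$. Blow up $k$ times along this line and contract all exceptional curves but the last. This uses only the terms with $j<k$, so it extends over $\tau=0$, where it gives $X_1$. The other fibers have one Wahl point and a $(-k)$-curve in the smooth locus. They are degenerations of $\ff_k$, and hence so is $X_1$.

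\smallskip\emph{Step 2: a common deformation.} For $i\geq2$, take the toric surface with rays $f,R_i,G,S$, blow up a point of $R_i$, and contract $R_i$. Call the result $X_i^\circ$. Sliding towards $f$ gives $X_i^+$. Contracting $G$, sliding towards $S$ and extracting $G$ again gives $X_{i-1}^-$, on which $G$ becomes $D_{i-1}$. Both families are trivial along $G$, and they give this germ the same toric structure $U$.

So $\Def(X_i^+)$ and $\Def(X_{i-1}^-)$ each have the coordinates $t,\xi_0,\dots,\xi_{k-1}$ of $U$, and one more. Setting the last one equal to $1$ gives, in both cases, the $R_i$-equivariant miniversal deformation of $X_i^\circ$. All its weights are positive.

The two systems of coordinates $(t,\xi)$ on $\Def(X_i^\circ)$ agree. Indeed, $R_i$ is a curve on the minimal resolution of $U$, so $U$ has no vector field of negative $R_i$-weight. An equivariant deformation of $U$ over a positively graded base then has no nontrivial equivariant automorphism restricting to the identity on $U$, and its equivariant classifying map is unique. We regard the $\phi_j$ of \eqref{e:cum} as functions on $\{t\neq0\}\subset\Def(X_i^\circ)$.

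\smallskip\emph{Step 3: if $\phi_{k-1}\not\equiv0$ on $Z_k\subset\Def(X_i^\circ)$, then $\ff_k\dg X_i$.} Put $B=D_i'-D_i$. All weights of $\Def(X_i^+)$ are positive on $B$. For those of $U$, this holds because $B\in\langle D_i,S\rangle$. The last weight is $(-n_i,a_i)$, whose value on $B$ is $a_{i+2}-n_i>0$.

The weight of $\phi_j$ is that of $z/y^{a+jn}$. It has values $1,k-j$ on $D_i,D_i'$, hence $k-1-j$ on $B$. Flow a point of $Z_k$ with $\phi_{k-1}\neq0$ to the origin by $B$, and apply Lemma \ref{l:anti}. The limit branch $z=\phi_{k-1}y^{b-n}$ meets $B$ at an interior point, and $D_i'=D_i+B$ becomes the blow-up of that point. So the new central fiber is $X_i$.

\smallskip\emph{Step 4: the case $i\geq3$.} Here $a=a_{i-1}>k$. So $\xi^n$ does not contribute to \eqref{e:cum}, and $\xi_{k-1}=t^{b-n}\phi_{k-1}$. The slide $X_{i-1}\dg X_{i-1}^-$ is the $\xi_{k-1}$-axis of $\Def(X_{i-1}^-)$. By induction this axis lies in $\overline{Z_k}$. Hence $\xi_{k-1}\not\equiv0$ on $Z_k$, and Steps 2 and 3 apply.

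\smallskip\emph{Step 5: the case $i=2$.} Here $a=1$. Rescaling $\eta$ by $t^{1/n}$ in \eqref{e:cum} shows that $t^{1+j(n+1)}\phi_j$ is a polynomial in $\xi_0,t\xi_1,t^2\xi_2,\dots$. At $t=0$ it is the coefficient of $y^{1+jn}$ in the inverse of the series $y=z(1+z^n)/\xi_0$. By Lagrange inversion this coefficient is
\[
\frac1{1+jn}\binom{-1-jn}{j}\xi_0^{1+jn}.
\]
By Step 3, it suffices to find a point of $\overline{Z_k}\subset\Def(X_2^\circ)$ with $t=0$ and $\xi_0\neq0$.

We use Lemma \ref{l:anti} again, now with $(n,a,l)=(1,1,N-2)$. In this case $\mathcal U(t,\xi)$ is an affine line bundle over $\pp^1_x$. It compactifies to a Hirzebruch surface by adding a section of square $N$, and the central fiber is $\ff_N$. Let $X(\epsilon)$ be the surface which the lemma attaches to the branch $z=y^{N-2}+\epsilon y^{N-3}$. It arises from $N-2$ blow-ups of $\ff_N$ along $x=y^{N-3}+\epsilon y^{N-4}$.

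We have $X(0)=X_2^\circ$, and $X(\epsilon)$ is an equisingular deformation of $R_2$-weight $1$. It is nontrivial to first order, since the strict transform of the fiber $x=0$ does not lift. On $\Def(X_2^\circ)$ the $R_2$-weight of $\xi_j$ is $j+1$. So for $\epsilon\neq0$ the surface $X(\epsilon)$ has $t=0$ and $\xi_0\neq0$. It remains to show that $\ff_k\dg X(\epsilon)$ for some $\epsilon\neq0$.

Write $\sqrt{1+\gamma y+y^2}=\sum g_j(\gamma)y^j$, where $\gamma\neq\pm2$. Take $t=2$ and $\phi=\sum_{j=1}^{N-2}g_jy^j$. Along the section
\[
y=\frac{2x+\gamma}{x^2-1},
\]
the function $z=xy-2$ satisfies $(z+1)^2=1+\gamma y+y^2$. By \eqref{e:cum}, $\varrho$ is finite at $x=\infty$ on this section. So it meets the section at infinity exactly twice, and has square $4-N=-k$. The surface is therefore $\ff_k$.

The polynomial $g_{N-2}$ has degree $N-2>2$. The points $\pm2$ are simple roots, as one sees by differentiating the square root in $\gamma$. Let $\gamma_0$ be another root. Then $g_{N-3}(\gamma_0)\neq0$. Otherwise the recurrence
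\[
(j+1)g_{j+1}+(j-\tfrac12)\gamma g_j+(j-2)g_{j-1}=0
\]
would make the square root a polynomial.

Put $\gamma=\gamma_0+\tau$ and $\beta=g_{N-2}(\gamma)$, and rescale $x$ by $\beta^{N-4}$ and $y$ by $\beta$. The parameters become
\[
t=2\beta^{N-3},\qquad\phi=\sum_{j=1}^{N-2}\beta^{N-3-j}g_j(\gamma)\,y^j .
\]
As $\tau\to0$ we have $t\to0$ and $\phi\to y^{N-2}+g_{N-3}(\gamma_0)y^{N-3}$. Lemma \ref{l:anti} gives $\ff_k\dg X(g_{N-3}(\gamma_0))$, as required.
\end{proof}

\end{document}
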